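# Centers of Trigonometric Abel Equations: Compositions and Two Darboux Families

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Abel equation $y'=p(\theta)y^2+q(\theta)y^3$, where $p$ and $q$ are real trigonometric polynomials of degrees $n$ and $m$. The main result is a complete list of its centers when $n\ge5$ is odd, $m<2n$, and either $m$ is prime to $n$ or $n$ is a prime power. Besides the composition centers, the list consists of two explicit Darboux integrable families and their coverings. For $m=n$, of either parity, we show that a center is reversible unless the two top harmonics of $p$ and $q$ are proportional. The proof relates the center condition to the denominators of the formal first integral at large primes.

## 1. Introduction

The object of this paper is the Abel equation
$$
y'=p(\theta)y^2+q(\theta)y^3, \tag{1.1}
$$
where $p$ and $q$ are real trigonometric polynomials of degrees $n\ge1$ and $m\ge1$. It has a *center* if all its small solutions are $2\pi$-periodic. The Center-Focus problem asks for all pairs $p,q$ with this property.

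For a center the mean values of $p$ and $q$ vanish. We denote by $P$ and $Q$ their primitives with zero mean. The basic sufficient condition for a center is the *Composition condition*: $P$ and $Q$ are polynomials in one trigonometric polynomial $W$. If $W=\cos(\theta-\theta_0)$, that is, if $P$ and $Q$ are invariant under a reflection of the circle, the equation is called *reversible*.

There are other centers. For $r=1,2$ define trigonometric polynomials $\pi_k$ as follows:

- for $r=1$, $\ \pi_k=\mathrm{Re}\,\big(\kappa(e^{i\theta}-1)^k\big)$, where $\kappa\in\mathbb C\setminus0$;
- for $r=2$, $\ \pi_k=\kappa(\sigma_1^k+\sigma_2^k)$, where $\kappa\in\mathbb R\setminus0$, $\ \sigma_1+\sigma_2=\sin\theta$, and $\sigma_1\sigma_2=1+\cos\theta$.

For $n>r$ put
$$
F=\pi_n+\pi_{n-r},\qquad G=\frac n{n-r}\,\pi_{n-r},\qquad p=F'+G',\qquad q=FG'. \tag{1.2}
$$
These equations have degrees $n$ and $2n-r$, and they have a center (Proposition 2.1). Our main result says that in a large range of degrees there are no further examples.

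**Theorem 1.1.** *Let $n\ge5$ be odd and $m<2n$. Assume that either $\gcd(m,n)=1$, or $n$ is a prime power and $2\pi$ is the least common period of $p$ and $q$. Then (1.1) has a center if and only if it satisfies the Composition condition or, after a shift of $\theta$, has the form (1.2) with $r=1$ or $r=2$.*

The assumption on the period is no restriction. If $p$ and $q$ have period $2\pi/k$, the return map is the $k$-th iterate of the return map over that period. Since the latter is tangent to the identity, the two maps are trivial simultaneously.

Theorem 1.1 comes from a more general statement. Put $x=e^{i\theta}$, assume $m<2n$, and expand
$$
Q=\sum_{\mu\le m}\gamma_\mu P^{\mu/n}\qquad\text{at }x=\infty .
$$
Let $\Gamma$ be the additive semigroup generated by $n$ and by the numbers $2n-\mu$ with $\mu\gamma_\mu\ne0$. We call (1.1) *primitive* if some $r_0\in\Gamma$ is prime to $n$ and is not a sum of two elements of $\Gamma$.

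**Theorem 1.2.** *Let $n\ge3$ be odd and $m<2n$, or let $m=n\ge2$. Assume that (1.1) is primitive and has a center. Then at least one of the following holds.*

*(i) The equation is reversible.*

*(ii) $m>n$, $\ p=F'+G'$ and $q=FG'$ for some trigonometric polynomials $F,G$, and in the variable $w=1/y+F$ the equation has an integrating factor of the form $w^\nu/V(\theta,w)$, with $\nu$ rational and $V$ polynomial.*

*If $n\ge5$ and the equation is not reversible, then after a shift of $\theta$ it has the form (1.2).*

**Corollary 1.3.** *(i) Let $n$ be a prime power, and let $m=n$, or $m<n$ with $n$ odd. Then (1.1) has a center if and only if the Composition condition holds.*

*(ii) Let $m=n\ge2$, and let the complex Fourier coefficients of $p$ and $q$ satisfy $p_nq_{n-1}\ne p_{n-1}q_n$. Then (1.1) has a center if and only if it is reversible.*

We do not solve the problem in all degrees. The range $m\ge2n$, even $n$ with $m\neq n$, and the non-primitive equations with $n$ not a prime power are not covered.

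### 1.1. Motivations

#### 1.1.1. The Center-Focus problem and the Abel equation

Cherkas [4] reduced the Poincaré Center-Focus problem for plane systems with homogeneous nonlinearities to equation (1.1). The equations obtained in this way generically have $m=2n$. The problem for arbitrary $p$ and $q$ is its standard generalization, and it is the question behind the paper [18] of Pakovich, Roytvarf and Yomdin.

They study its linearization in $q$, which asks when the Cauchy type integral $\int Q\,dP/(w-P)$ vanishes identically, and they relate the answer to the branches of the algebraic function $Q(P^{-1})$. The numbers $\gamma_\mu$ above are the Puiseux coefficients of this function. Here we treat the nonlinear problem itself, with no small parameter.

#### 1.1.2. Centers and compositions

The Composition condition was introduced by Alwash and Lloyd [1]. For polynomial coefficients on an interval, the linearized problem was solved in [17] and the parametric problem in [16]. Bounds on the size of the non-composition part of the center set are given in [2,3]. That part is not empty [8,12].

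For trigonometric coefficients, the Composition condition is equivalent to several properties stronger than having a center [6,7,9]. Non-composition centers occur already for $n=2$, $m=3$ (see [10]). To our knowledge, complete lists of centers of (1.1) have been available only in small degrees and for special subfamilies; see the survey [11].

#### 1.1.3. Denominators

Our method is arithmetic. The formal first integral of (1.1) has expansions at the two ends $x=\infty$ and $x=0$ of the complex cylinder. For a center, the transport from $x$ to a suitable reflected point has unusually small denominators at large primes $\ell$. This forces the normal forms at the two ends to coincide, unless they are integrable. An isomonodromic deformation then joins the equation to its reflection, and a second count of denominators shows that this deformation is trivial.

Several ingredients have known sources. The passage to the variable $x^\ell$ is a nonlinear form of the Frobenius antecedent of Christol and Dwork [5]. For the $\ell$-curvature of a connection see Katz [13]. The principle that integrality of an isomonodromic deformation kills its $\ell$-curvature is used by Lam and Litt [14]. The zeros of the $\ell$-curvature of a foliation are studied by Mendson and Pereira [15]. The versions we need are proved below.

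### 1.2. Organization of the paper

**In Section 2** we check the examples (1.2) and bring the equation to a convenient form.

**In Section 3** we construct the normal forms at the two ends.

**Section 4** contains the estimate of denominators and the comparison of the two normal forms. It ends with an alternative of two cases.

**In Section 5** we show that the non-integrable case is reversible.

**In Section 6** we classify the integrable case and complete the proofs.

## 2. An example: two families of centers. Weights

We regard trigonometric polynomials as Laurent polynomials in $x$. The degree of a Laurent polynomial is the largest absolute value of its exponents. We write $f^*(x)=f(1/x)$ and $\delta=x\,\partial/\partial x$. For $1\le j\le n$ put
$$
L_j(v)=\sum_{i\ge0}\frac{v^{j+in}}{j+in},\qquad dL_j=\frac{v^j}{1-v^n}\,\frac{dv}v .
$$
If $p=F'+G'$ and $q=FG'$, the substitution $w=1/y+F$ turns (1.1) into
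$$
(w-F)\,dw+w\,dG=0. \tag{2.1}
$$

**Proposition 2.1.** *Let $0<r<n$ and $j=n-r$. Let functions $\sigma_1,\sigma_2$ of $x$, with $\sigma_1^n\ne\sigma_2^n$, and nonzero constants $a_1,a_2$ satisfy $a_1\sigma_1^{-r}+a_2\sigma_2^{-r}=1$. Put*
$$
F=\sum_k(\sigma_k^n-a_k\sigma_k^j),\qquad G=-\frac nj\sum_ka_k\sigma_k^j . \tag{2.2}
$$
*Then (2.1) has the solutions $w=\sigma_k^n$ and the first integral $\Phi=s^r/r-\sum_k a_kL_j(\sigma_k/s)$, where $s^n=w$. In particular, the equations (1.2) have a center.*

PROOF. Put $w_k=\sigma_k^n$ and $b_k=a_k\sigma_k^j$. The given relation says that $\sum b_k/w_k=1$, and its differential says that $\sum db_k/w_k=0$. Hence
$$
d\Phi=s^r\Big(1+\sum\frac{b_k}{w-w_k}\Big)\frac{dw}{nw}-\frac{s^r}j\sum\frac{db_k}{w-w_k}
=\frac{s^r\big((w-F)\,dw+w\,dG\big)}{n(w-w_1)(w-w_2)} .
$$
The polar curves of this closed form are solutions.

For $r=1$ in (1.2), take $\alpha^n=\kappa/2$ and
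$$
\sigma_1=\alpha(x-1),\quad \sigma_2=\bar\alpha(x^{-1}-1),\quad a_1=-\alpha,\quad a_2=-\bar\alpha .
$$
For $r=2$, rescale $y$ so that $\kappa=1$. Then $\sigma_1^{-2}+\sigma_2^{-2}=-1$, and we take $a_1=a_2=-1$. In both cases $(r\Phi)^{n/r}=w+\cdots$ is a series in $1/w$ whose coefficients are Laurent polynomials in $x$. So the return map is the identity. ∎

**Remark.** For $n=2$, $r=1$, $\kappa=-i$ we obtain $p=\cos\theta+2\cos2\theta$ and $q=\sin\theta-\sin2\theta+\sin3\theta$, the known example mentioned in Section 1.1.2.

From now on (1.1) satisfies the assumptions of Theorem 1.2. Since $P$ and $Q$ are real, the expansion at $x=0$ gives the same semigroup $\Gamma$ as the expansion at $x=\infty$. Multiplying $x$ and $y$ by complex constants, we normalize
$$
P=x^n+\cdots+x^{-n}.
$$
If $P=P^*$ and $Q=Q^*$ after such a normalization, then the original $P$ and $Q$ are invariant under some map $x\mapsto c/x$. The extreme coefficients of $P$ have equal moduli, so $|c|=1$ and the equation is reversible.

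There is a unique Laurent polynomial $R$ of degree less than $n$, without constant term, such that $\delta Q+(P+R)\delta R$ has degree at most $n$. Its coefficients are found successively, starting from the extreme ones. It has degree $m-n$ if $m>n$, and it is zero otherwise. Put
$$
F=P+R,\qquad w=1/y+F,\qquad \eta=1/w,\qquad \varepsilon=\eta\,\partial/\partial\eta .
$$
Then (1.1) becomes
$$
D\,\frac{d\eta}\eta=A\,\frac{dx}x, \tag{2.3}
$$
where
$$
D=1-\eta F,\qquad A=\eta^2(\delta Q+F\delta R)-\eta\,\delta R . \tag{2.4}
$$

Give the monomial $x^i\eta^k$ the *weight* $nk-|i|$. Let $\mathcal R_r$ be the set of formal series in which all monomials have weight at least $r$. Then $\mathcal R=\mathcal R_0$ is a ring and $\mathcal R_r\mathcal R_{r'}\subset\mathcal R_{r+r'}$. Let $\mathcal M_r\subset\mathcal R_r$ consist of the series of degree at most $n$ in $x$. Put
$$
r_1=2n-m,\qquad D_0=1-\eta(x^n+x^{-n}).
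$$
A *system* is an equation (2.3) with $A\in\mathcal M_{r_1}$ and $D\in D_0+\mathcal M_1$. Thus (2.4) defines a system. We write $a=A/D$ and $\nabla=\delta+a\varepsilon$.

A series in $\eta(1+\mathcal R_1)$ is regarded as a substitution in $\eta$ depending on $x$. These series form a group. A *first integral* is such a series $H$ with $\nabla H=0$. If we solve $\nabla H=0$ in powers of $\eta$, with $H(1,\eta)=\eta$, the center condition says exactly that no logarithms appear. So the system (2.4) has a first integral $H$, normalized in this way. The transport from $x$ to $x'$ is $H(x')^{-1}\circ H(x)$.

**Lemma 2.2.** *Let $D\in D_0+\mathcal M_1$. Let $M\in\mathcal R_r$ have degree at most $2n$ in $x$, and let $\beta\in\mathcal R_r$ be independent of $x$. Then there are unique $B,E\in\mathcal M_r$ with*
$$
B\,\delta D+ED=M,\qquad B(1,\eta)=\beta .
$$
*They are obtained from the data by sums convergent in weight, products, and fixed linear operations over $\mathbb Z[1/n]$ which do not lower the weight.*

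PROOF. First require that $B$ have no terms independent of $x$. For $1\le i\le n$ let $e=\eta x^{\pm i}$ and $e'=\eta^2x^{\pm(n+i)}$. Modulo higher weight, $e\,\delta D\equiv\mp ne'$ and $eD\equiv e-e'$. Also $1\cdot D\equiv D_0$. The monomials $1,e,e'$ form a basis over $\mathbb C[[\eta]]$ of the series in $\mathcal R$ of degree at most $2n$. So the equation is uniquely solvable, one weight at a time. Adding a multiple of $(D,-\delta D)$ gives the required value at $x=1$. ∎

## 3. Local structure at the two ends

Put $t=\eta^{1/n}$. At the *upper end* we use the coordinates $(v,t)$ with $v=xt$, and at the *lower end* those with $v=t/x$. We mark the two ends by $+$ and $-$.

An element of $\mathcal R$ expands at each end as $\sum_{r\ge0}f_r(v)t^r$, where $f_r\in v^{-r}\mathbb C[[v]]$. The expansion is invariant under $(v,t)\mapsto(\zeta v,\zeta t)$ for $\zeta^n=1$. We call $f_r$ the component of weight $r$; for a substitution or a vector field this means the coefficient of $t^{r+1}$. A series is *rational* if all its components are rational functions of $v$. For elements of $\mathcal R$ we require this at both ends.

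Let $\mathcal A$ be the ring of invariant rational series in which $f_r$ is bounded at $\infty$, has poles only at $0$ and at the $n$-th roots of unity, and has a pole of order at most $r$ at $0$. It contains the expansions of $1/D$ and of the elements of $\mathcal M_0$. At the upper end a system takes the form
$$
\frac{dt}t=\alpha(v,t)\,\frac{dv}v,\qquad \alpha=\frac a{n+a}\in\mathcal A,\quad \alpha=O(t^{r_1}),
$$
and similarly at the lower end. A first integral $H$ gives a first integral $h=H^{1/n}=t+\cdots$ of this equation.

We shall often *slide along solutions*. Let $\xi$ be either of the coordinates $x,v$, and let $\partial$ be the vector field of the equation normalized by $\partial\xi=\xi$. For $f=O(t)$, Taylor's formula gives
$$
h(\xi e^f,t)=h(\xi,t'),\qquad t'=\sum_{k\ge0}\frac{(-f)^k}{k!}\,(\partial^kt)(\xi e^f,t). \tag{3.1}
$$
The sum is finite in each weight.

A *rational change* is a map $(v,t)\mapsto(v(1+O(t)),\,t(1+O(t)))$ with rational components. By (3.1), if the first integrals of two equations with rational components differ by a rational change, then they differ by one which preserves $v$, and also by one which preserves $x$.

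Given constants $c_r$, $r\ge1$, put $X=\sum c_rt^{r+1}$. Let $X_j$ be the part of this sum with $r\equiv-j\pmod n$. The *normal form* $X$ is the equation
$$
dt=\sum_{j=1}^nX_j(t)\,dL_j(v). \tag{3.2}
$$
Let $h_X$ be its first integral which equals $t$ at $v=0$.

**Lemma 3.1.** *Let a system with a first integral $H$ be given. At each end there is a unique $X=X^\pm$ such that $h$ and $h_X$ differ by a rational change. Moreover, $h=h_X(v,g(v,t))$ with $g/t\in\mathcal A$.*

PROOF. Suppose that the equation and its first integral agree with (3.2) and $h_X$ in weights less than $r$. The equation for $h_r$ reads $dh_r=-\alpha_r\,dv/v$, up to a form regular at $0$. So $\alpha_r\,dv/v$ has no residue at $0$.

By invariance, its residues at the roots of unity are those of $c_r\,dL_j$ for some $c_r$, where $j\equiv-r$. Hence $\alpha_r\,dv/v=c_r\,dL_j-dg_r$ with $g_rt^r\in\mathcal A$. In the coordinate $t+g_rt^{r+1}$ the equation is normal in weight $r$. The two first integrals now differ in this weight by a constant, which is zero unless $n\mid r$. We absorb it into $g_r$.

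For uniqueness, let $h_X$ and $h_{X'}$ differ by a rational change. We may assume that it preserves $v$. In the first weight where the change is nontrivial or $X\ne X'$, the form $(c_r-c_r')\,dL_j$ is the differential of a rational function. So $c_r=c_r'$, and then the change is trivial in that weight too. ∎

**Lemma 3.2.** *For the system (2.4), $c_r^\pm=0$ unless $r\in\Gamma$ and $r\ge r_1$. For $r=r_0$ and $r=r_1$ we have $c_r^\pm=\mu\gamma^\pm_\mu/n\ne0$, where $\mu=2n-r$ and $\gamma_\mu^\pm$ are the Puiseux coefficients at the two ends.*

PROOF. Make the rational change $\tilde t=(w-R)^{-1/n}$, $\tilde v=P^{1/n}\tilde t$. The equation becomes
$$
\frac{d\tilde t}{\tilde t}=\frac{\tilde a}{n+\tilde a}\,\frac{d\tilde v}{\tilde v},\qquad
\tilde a=\sum_\mu\mu\gamma_\mu\frac{\tilde v^{\mu}\,\tilde t^{\,2n-\mu}}{1-\tilde v^n}.
$$
Run the previous construction in these coordinates, now allowing poles at $\infty$. Since $n\in\Gamma$, only weights in $\Gamma$ occur. No products of lower terms contribute to the weights $r_0$ and $r_1$. ∎

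Note that $r_0$ is the least element of $\Gamma$ in its class modulo $n$. We put
$$
C=c^+_{r_0}/c^-_{r_0}.
$$

**Lemma 3.3.** *Let $f\in\mathcal R_r$ be rational with $f(1,\eta)=0$, and let $E\in\mathcal M_r$. If $\delta f\equiv E/D$ modulo $\mathcal R_{r+1}$, then $f,E\in\mathcal R_{r+1}$.*

*Consequently, two systems with the same $D$ coincide if they are conjugate by a rational substitution which is the identity at $x=1$.*

PROOF. At each end $df_r=\pm E_r\,dv/(v(1-v^n))$, where $E_r$ is a polynomial of degree at most $n$. This form is exact and has only simple poles, so it is zero. Hence $E\in\mathcal R_{r+1}$, and the part of $f$ of weight $r$ is a constant multiple of $\eta^{r/n}$. The constant is zero because $f(1,\eta)=0$.

If $\eta(1+f)$ conjugates $(A,D)$ to $(A',D)$, then $\delta f\equiv(A'-A)/D$ in the first weight where $f$ or $A'-A$ is nonzero. So there is no such weight. ∎

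## 4. Global structure: denominators and comparison of the ends

All numbers which occur lie in a finitely generated subfield of $\mathbb C$. For a prime $\ell$, extend the $\ell$-adic Gauss valuation from a purely transcendental subfield of finite index to this field. Any given nonzero element is a unit for almost all $\ell$, and for almost all $\ell$ the extension is unramified.

We may therefore work in a discretely valued field with uniformizer $\ell$, valuation ring $\mathcal O$, and algebraically closed residue field. *Integral* means having coefficients in $\mathcal O$. Congruences between series or their coefficients are modulo $\ell$. In any fixed range of weights, the series $X^\pm$ and $g^\pm$ of Lemma 3.1 are integral for large $\ell$.

In this section $\ell$ is a large prime with $\ell\equiv-r_0\pmod n$. There are infinitely many by Dirichlet's theorem. Choose a unit $x_0\in\mathcal O$ with $x_0^{-2\ell}\equiv C$, taking $x_0=1$ if $C=1$. The *order* of a series $\sum f_k\eta^{k+1}$ is the least $k$ with $f_k\ne0$.

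In the equation $d\eta=a\eta\,dx/x$, a term $cx^i\eta^{k+1}dx/x$ with $\ell\nmid i$ is removed by the integral substitution $\eta\mapsto\eta-cx^i\eta^{k+1}/i$. Apart from this, only terms of higher order change. So an integral substitution in $\eta(1+\mathcal R_1)$ brings the equation to the form
$$
d\eta=\sum_{J\in\mathbb Z}\xi_J(\eta)\,x^{J\ell}\,\frac{dx}x, \tag{4.1}
$$
where $\xi_J$ is integral and has order greater than $|J|\ell/n$.

**Lemma 4.1.** *In orders at most $2\ell/n$ we have $\xi_0\equiv0$ and $\xi_{-1}\equiv-x_0^{2\ell}\xi_1$.*

PROOF. By the center condition, (4.1) has a first integral $\sum H_J(\eta)x^{J\ell}$. We normalize it by $H_0=\eta$. For $J\ne0$ the order of $H_J$ exceeds $|J|\ell/n$, and for all $J$
$$
J\ell H_J+\sum_I\xi_IH'_{J-I}=0 .
$$
The case $J=0$ shows that the order of $\xi_0$ exceeds $2\ell/n$. The cases $J=\pm1$ then give $H_{\pm1}=\mp\xi_{\pm1}/\ell$ in orders at most $3\ell/n$. Returning to $J=0$, we get
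$$
\xi_1\xi_{-1}'-\xi_{-1}\xi_1'=-\ell\xi_0\equiv0\qquad\text{in orders at most }4\ell/n. \tag{4.2}
$$

Next we find the leading terms of $\xi_{\pm1}$ modulo $\ell$. Up to order $2\ell/n$, the formula for $H_{\pm1}$ shows that the original first integral $H$ is integral until the first order $k$ in which $\xi_1$ or $\xi_{-1}$ is nonzero modulo $\ell$. In that order
$$
\ell H\equiv-(x^\ell-1)\xi_1+(x^{-\ell}-1)\xi_{-1}.
$$
Put $k_0=(\ell+r_0)/n$. The terms of $H$ which contain $x^{\pm\ell}$ and have order at most $k_0$ have weights at most $r_0$. So they can be read from $h=h_X(v,g)$. In these weights and up to degree $\ell$ in $v$, the only non-integral term of $h_X$ is $-c_{r_0}v^\ell t^{r_0+1}/\ell$, by Lemma 3.2. Hence $k=k_0$ and
$$
\xi_{\pm1}\equiv\pm nc^\pm_{r_0}\eta^{k_0+1}+\cdots .
$$

Thus $\xi_{-1}+x_0^{2\ell}\xi_1$ has, modulo $\ell$, some order $k'>k_0$. If $k'\le2\ell/n$, then $0<k'-k_0<\ell$, and the left side of (4.2) has a unit coefficient in order $k_0+k'$. This is impossible. ∎

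Let $S(x,\eta)=\eta(1+\sum S_k(x)\eta^k)$ be the transport from $x$ to $x_0^2/x$. Because we have a center, $S_k$ is a Laurent polynomial, of degree at most $nk$.

**Proposition 4.2.** *All coefficients of $S_k$ have absolute value at most $|\ell|^{-3nk/(4\ell)}$.*

PROOF. Put $\rho=|\ell|^{n/(3\ell)}$. The substitutions $\eta(1+\sum f_k\eta^k)$ with $|f_k|\rho^k\le1$ form a group, which contains the integral ones. We claim that $S$ lies in this group on the two discs
$$
|x\mp x_0|\le\rho_1,\qquad \rho_1=|\ell|^{5/(12\ell)} .
$$
Write (4.1) as $d\eta/dz=\eta f(z,\eta)$ with $z=x^\ell$. By Lemma 4.1, the Gauss norm of $\ell f$ on $|z\mp x_0^\ell|\le|\ell|^{1/3}$, $|\eta|\le\rho$ is at most $|\ell|^{2/3}$. So the derivation $\partial_z+f\varepsilon$ has norm at most $|\ell|^{-1/3}$.

Since $|i!|\ge|\ell|^{i/(\ell-1)}$, Taylor's formula shows that the transport from $\pm x_0^\ell$ to $z$ lies in our group when $|z\mp x_0^\ell|\le|\ell|^{1/3+1/(\ell-1)}$. For $\ell\ge13$ this includes the images of the two discs. Each disc is invariant under $x\mapsto x_0^2/x$, and the claim follows.

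Now consider the polynomial $x^{nk}S_k$, of degree at most $2nk$. The two discs are at distance $1$. For any linear factor, the product of its norms on the two discs is therefore at least $\rho_1$ times the square of its Gauss norm on $|x|\le1$. Multiplying these inequalities, we get $\|S_k\|^2\rho_1^{2nk}\le\rho^{-2k}$. It remains to note that $1/3+5/12=3/4$. ∎

The exponent which comes from (4.1) alone is $1$ instead of $3/4$. We now exploit the difference.

Fix $N$, and discard all weights greater than $N$. Regard
$$
Y_+(v)=h_{X^+}(v,\cdot)^{-1},\qquad Y_-(v)=h_{X^-}(x_0^{-2}v,\cdot)^{-1}
$$
as substitutions in $t$. Proposition 4.2 says that $S/\eta$ has Gauss norm at most $1$ for $|v|=|t|=|\ell|^{3/(4\ell)}$. Writing $S^{1/n}=te^f$, we have
$$
h^-(x_0^{-2}ve^f,\,te^f)=h^+(v,t).
$$
Remove the factor $e^f$ from the first argument by (3.1), and then apply $g^\pm$. For large $\ell$ these operations preserve the bound. Hence $t^{-1}\,Y_-\circ Y_+^{-1}$ also has norm at most $1$.

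Put $u=v^\ell$. Removing monomials as in (4.1), we write $Y_\pm(v)=U_\pm(v)\circ Z_\pm(u)$. Here $U_\pm$ is integral, and $Z_\pm$ is the transport from $u=0$ for an equation
$$
\ell\,dt=\sum_{J\ge1}\Theta^\pm_J(t)\,u^J\,\frac{du}u \tag{4.3}
$$
with integral $\Theta_J^\pm$. All weights which occur lie in $\Gamma$. By invariance, the weights in $\Theta_J^\pm$ are congruent to $Jr_0$ modulo $n$. Also $\Theta_1^+=c^+_{r_0}t^{r_0+1}+\cdots$. Since valuations are integers, for large $\ell$ our bound takes the following form:
$$
\text{the coefficient of }u^J\text{ in }T=Z_-\circ Z_+^{-1}\text{ has valuation at least }-3J/4. \tag{4.4}
$$

**Lemma 4.3.** *Given $N_0$, let $N$ and then $\ell$ be large. There is a polynomial $\varphi(u)=u+\beta u^{n+1}$ with $\beta\in\mathcal O$ such that $Z_-(\varphi(u))\circ Z_+(u)^{-1}$ is integral modulo $u^{2n+1}$ in weights at most $N_0$.*

PROOF. We modify $Z_-$ by two operations. The first is composition on the left with an integral substitution which is the identity at $u=0$. The second is the replacement of $u$ by $u+\beta u^{n+1}$.

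Both preserve the form (4.3) and the bound (4.4). For the second, the $k$-th term in Taylor's formula for the transport from $u$ to $u+\beta u^{n+1}$ is divisible by $u^{k(n+1)}$. Its valuation is at least $-2k\ge-\frac34k(n+1)$.

For $J=1,\dots,2n$ in turn we arrange that $\Theta_J^-=\Theta_J^+$, decreasing $N$ by $3Jr_0$ at the $J$-th step. It is enough to show that $\Delta=\Theta_J^--\Theta_J^+\equiv0$, since the integral substitution $t\mapsto t-u^J\Delta/(J\ell)$ then removes $\Delta$.

For $J=1$ this follows from (4.4), because the coefficient of $u$ in $T$ is $\Delta/\ell$.

Let $J\ge2$. The series $\Delta$ can have a term of weight $r_0$ only if $J=n+1$. In that case we remove this term modulo $\ell$ by the second operation, which adds $(n+1)\beta\Theta_1^+$ to $\Delta$. Now put $u=\ell z$. Then
$$
z\,\partial_zT=\sum_I\ell^{I-1}z^I\big(\Theta_I^-(T)-\Theta_I^+\,\partial_tT\big).
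$$
It follows that $T=t+\ell^{J-1}\Psi$, where $\Psi$ is integral up to degree $4J$ in $z$. In this range
$$
z\,\partial_z\Psi\equiv z^J\Delta-z\Lambda\Psi,\qquad\text{where}\quad \Lambda f=\Theta_1^+f'-(\Theta_1^+)'f .
$$
So the coefficient of $z^{4J}$ in $\Psi$ is congruent to a unit times $\Lambda^{3J}\Delta$. By (4.4), the coefficient of $z^{4J}$ in $T$ is divisible by $\ell^J$. Therefore $\Lambda^{3J}\Delta\equiv0$.

Suppose that $\Delta$ has, modulo $\ell$, a leading term of weight $r\le N-3Jr_0$. Then the coefficient of weight $r+3Jr_0$ in $\Lambda^{3J}\Delta$ is a unit times
$$
(r-r_0)\,r\,(r+r_0)\cdots(r+(3J-2)r_0).
$$
Since $r\ne r_0$, this is a unit for large $\ell$, a contradiction.

After $2n$ steps the two equations (4.3) agree modulo $u^{2n+1}$, and so do their transports. ∎

**Theorem 4.4.** *For a suitable normalization of $x$ and $y$, one of the following holds.*

*(a) Only weights congruent to $r_0$ modulo $n$ occur in $X^\pm$, and $X^+=CX^-$.*

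*(b) $X^+=X^-$, and some weight not congruent to $r_0$ occurs in this series.*

PROOF. Put $\lambda=x_0^{-2\ell}\equiv C$. The coefficient of weight $r_0$ is additive under composition of substitutions with weights in $\Gamma$. Up to integral terms, it equals $c^+_{r_0}L_1(u)/\ell$ for $Z_+$ and $c^-_{r_0}L_1(\lambda u)/\ell$ for $Z_-$. So Lemma 4.3 gives
$$
L_1(\lambda\varphi(u))\equiv CL_1(u)\pmod{u^{2n+1}} . \tag{4.5}
$$
Comparing the coefficients of $u^{n+1}$, we find $\beta\equiv(1-C^n)/(n+1)$.

Let $r_2\le\infty$ be the least weight not congruent to $r_0$ which occurs in $X^+$ or $X^-$. Let $j\equiv-r_0$. Below the weight $r_2$, equation (3.2) is solved by the flow of the single vector field $X_j\partial_t$. Hence, in weights at most $r_2$ and up to integral factors on the left,
$$
Z_+=\exp\Big(\frac{L_1(u)}\ell X_j^+\partial_t\Big)t+\frac{c^+_{r_2}}\ell L_J(u)\,t^{r_2+1},
$$
where $2\le J\le n$ and $Jr_0\equiv r_2\pmod n$. The same formula holds for $Z_-$, with $\lambda u$ in place of $u$. If $r_2=\infty$, the last term is absent.

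Apply Lemma 4.3. The coefficient of $u$ gives $X_j^+\equiv CX_j^-$ in each weight at most $r_2$. This holds for infinitely many $\ell$, so it is an equality. If $r_2=\infty$, we have (a).

If $r_2$ is finite, the flows contribute an integral substitution to $Z_-(\varphi)\circ Z_+^{-1}$, by (4.5). So
$$
c^-_{r_2}L_J(\lambda\varphi(u))\equiv c^+_{r_2}L_J(u)\pmod{u^{2n+1}}.
$$
The coefficients of $u^J$ and $u^{n+J}$ show that both constants are units and that $\beta\equiv(1-C^n)/(n+J)$. Since $J\ne1$, comparison with the first value of $\beta$ gives $C^n=1$.

For $\zeta^{2n}=1$, the substitution $x\mapsto\zeta x$, $y\mapsto\zeta^ny$ preserves the normalization of $P$. By Lemma 3.2 it multiplies $C$ by $\zeta^{2\mu}$, where $\mu=2n-r_0$ is prime to $n$. So we may assume that $C=1$ and $x_0=1$.

Then Lemma 4.3 shows that $Y_-\circ Y_+^{-1}$ is integral in degrees less than $(n+1)\ell$ in $v$. If $X^+$ and $X^-$ first differed in weight $r$, the component of this weight would be $(c_r^--c_r^+)L_i(v)$ with $i\equiv-r$. But $L_i$ contains a term $v^{I\ell}/(I\ell)$ with $1\le I\le n$. Hence $X^+=X^-$, and (a) or (b) holds. ∎

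## 5. Equal normal forms and reversibility

In this section we assume case (b). We write $X=X^+=X^-$, and we keep the notation $r_2$ for the least weight in $X$ not congruent to $r_0$. If $X_n=0$, then $m\ne n$ by Lemma 3.2, so $n$ is odd.

We consider all systems $(A,D)$ which have a first integral with the normal form $X$ at both ends. For such a system, $h(x,t)$ and $h(1/x,t)$ differ at each end by a rational change, which we may take to preserve $x$. So the transport from $x$ to $1/x$ is rational. It conjugates $(A,D)$ to the reflected system $(-A^*,D^*)$, and it is the identity at $x=1$. In particular, by Lemma 3.3,
$$
D=D^*\quad\text{implies}\quad A=-A^* . \tag{5.1}
$$

**Proposition 5.1.** *Let $(A,D)$ be such a system, with coefficients in a finitely generated ring. Suppose that $\Delta=D-D^*$ is nonzero, and let $\omega$ be its least weight. Then either $\omega\equiv0\pmod n$, or $X_n=0$ and $\omega\equiv-1\pmod n$.*

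PROOF. *Step 1. An isomonodromic deformation.* Put $D(\tau)=D^*+\tau\Delta$. We look for $A(\tau)$ and $B(\tau)$ of degree at most $n$ in $x$, with $A(0)=-A^*$ and $B|_{x=1}=0$, such that
$$
\nabla=\delta+\frac AD\,\varepsilon\qquad\text{and}\qquad\nabla'=\partial_\tau+\frac BD\,\varepsilon
$$
commute. This is the equation
$$
B\,\delta D+(\partial_\tau A-\delta B)\,D=A\Delta+A\,\varepsilon B-B\,\varepsilon A. \tag{5.2}
$$
Since $A$ has positive weight, Lemma 2.2 and iteration determine $B$ and $\partial_\tau A$ in terms of $A$. We solve the resulting differential equation in powers of $\tau$.

The coefficient of $\tau^k/k!$ has weight at least $r_1+k\omega$ in $A$, and at least $r_1+(k+1)\omega$ in $B$. These coefficients are integral for large $\ell$. Indeed, the series $\sum f_k\tau^k/k!$ with integral $f_k$ form a ring which is stable under integration.

In each weight $A$ and $B$ are polynomials in $\tau$, so we may put $\tau=1$. The flow of $\nabla'$ conjugates $(-A^*,D^*)$ to $(A(1),D)$. It is rational and is the identity at $x=1$. By Lemma 3.3, $A(1)$ is the given $A$. In particular it is integral, and so are all derivatives of $A$ and $B$ at $\tau=1$.

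*Step 2. A symmetry modulo $\ell$.* Let $\ell$ be a large prime, now in any class modulo $n$. Modulo $\mathcal R_{2\ell\omega}$, the series $A(\tau)$ is a polynomial in $\tau$ of degree less than $2\ell$. By Wilson's theorem, $\ell A(\tau)\equiv-\tau^\ell\partial_\tau^\ell A(\tau)$ in these weights. As $A(1)$ is integral, $\partial_\tau^\ell A(1)\equiv0$ in these weights.

Expand in divided powers of $\tau-1$ and reduce modulo $\ell$. Then $\nabla'^{\,\ell}=\partial_\tau^\ell+\psi\varepsilon$ is a derivation which commutes with $\nabla$. At $\tau=1$ this gives
$$
[\nabla,\psi\varepsilon]=0\quad\text{modulo }\mathcal R_{2\ell\omega}. \tag{5.3}
$$
The series $\psi$ has the following three properties at the upper end.

First, its least weight is $\ell\omega+r_1$, and the component of this weight has poles of order exactly $\ell$ at the roots of unity. Indeed, $\psi=\partial_\tau^{\ell-1}(B/D)$ up to terms of weight at least $\ell\omega+2r_1$. The highest pole comes from $(\ell-1)!\,B\Delta^{\ell-1}/D^\ell$. By (5.2), at the roots of unity the leading component of $B$ is that of $A\Delta/\delta D$. It is nonzero there, because $c_{r_1}\ne0$ and the leading component of $\Delta$ is a monomial.

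Second, all components of $\psi$ are bounded at $v=\infty$ and have poles only at $0$ and at the roots of unity, since this is true for $B/D$ and its derivatives.

Third, the component of weight $\ell\omega+r$ is $O(v^{\ell-r})$ at $v=0$. To see this, let $\psi_k(x)\eta^k$ be the first nonzero term of $\psi$ in powers of $\eta$, and suppose that $nk<\ell(\omega+1)$. Then $\psi_k$ has degree less than $\ell$, and (5.3) gives $\delta\psi_k=0$. So $\psi_k$ is constant. But $\psi$ vanishes at $x=1$, because $B$ does. Hence $nk\ge\ell(\omega+1)$, which is the assertion.

*Step 3. Comparison with the $\ell$-curvature.* All derivations kill $t^\ell$. So in any fixed range of weights, $t^{-\ell\omega}\psi\varepsilon$ commutes with $\nabla$ for large $\ell$. Pass to the coordinates of the normal form, whose vector field is
$$
\nabla_X=v\partial_v+\sum_j\frac{v^j}{1-v^n}X_j\partial_t .
$$
Subtracting a multiple of $\nabla_X$, we obtain a vector field $\tilde\psi\,t\partial_t$ which commutes with $\nabla_X$. The series $\tilde\psi$ is obtained from $t^{-\ell\omega}\psi$ by the substitution of Lemma 3.1 and by multiplication by an element of $\mathcal A$ with leading term $1/n$. It therefore has the three properties above, with all weights lowered by $\ell\omega$.

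The vector field $\nabla_X^\ell-\nabla_X=\vartheta\,t\partial_t$ also commutes with $\nabla_X$. Define $J(r)\in\{1,\dots,n\}$ by $J(r)\ell\equiv-r\pmod n$. With $u=v^\ell$, we have
$$
\vartheta_r=-c_r\,\frac{u^{J(r)}}{1-u^n}\qquad\text{for }r=r_0,r_1,r_2. \tag{5.4}
$$
This is the part of $\vartheta_r$ which is linear in $X$. There are no nonlinear terms in the weights $r_0$ and $r_1$. In weight $r_2$ they could come only from a single summand $f(v)X_j\partial_t$. For such a summand Jacobson's formula gives only the nonlinear term $f^\ell(X_j\partial_t)^\ell$, whose weight is at least $\ell$.

The ratio $\chi=\tilde\psi/\vartheta$ is a power series in $t$ which is killed by $\nabla_X$. So it is killed by $\nabla_X^\ell-\nabla_X$, hence by $t\partial_t$, and then by $v\partial_v$. In our fixed range of weights it is therefore a function of $u$ alone. By the first two properties and (5.4) for $r=r_1$, it is a nonzero Laurent polynomial in $u$.

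Let $u^e$ be one of its monomials. Invariance gives $e\equiv-\omega\pmod n$. The second and third properties, applied to $\tilde\psi_r=\chi\vartheta_r$, give
$$
1\le e+J(r)\le n\qquad\text{for }r=r_0,r_2. \tag{5.5}
$$

*Step 4. The choice of $\ell$.* Suppose that the residue $\bar\omega$ of $\omega$ lies in $\{1,\dots,n-1\}$. By (5.5), $e=n-\bar\omega$ if $J(r)\le\bar\omega$, and $e=-\bar\omega$ otherwise. By Dirichlet's theorem, $J(r_0)$ can be any residue prime to $n$.

Assume that $X_n\ne0$. At $v=\infty$ the field $\nabla_X$ becomes $-X_n\partial_t$, so $t\vartheta=X_n$ there in weights less than $\ell$. As $\chi\vartheta$ is bounded, $e\le0$. Taking $J(r_0)=1$ gives a contradiction.

Assume that $X_n=0$ and $\bar\omega\le n-2$. Let $b\in\{2,\dots,n-1\}$ be the residue of $r_2/r_0$. We claim that for some unit $J$ modulo $n$, exactly one of the residues of $J$ and $bJ$ is at most $\bar\omega$. This contradicts (5.5).

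Replacing $(J,\bar\omega)$ by $(-J,n-1-\bar\omega)$, we may assume that $2\bar\omega<n$. Take $J=2^k$ with the least $k\ge0$ such that $2^kb>\bar\omega$. This is a unit because $n$ is odd, and $J\le\bar\omega<bJ<n$. ∎

**Theorem 5.2.** *In case (b), $P=P^*$ and $Q=Q^*$.*

PROOF. It is enough to show that $D=D^*$ for the system (2.4). Indeed, (2.4) and (5.1) then give in turn $F=F^*$, $R=R^*$ and $Q=Q^*$.

If $D\ne D^*$, the least weight of $D-D^*$ lies between $1$ and $n-1$. So Proposition 5.1 settles the case $X_n\ne0$.

Let $X_n=0$. The normalizing substitution is regular at $v=\infty$, so $A$ has no terms with $x^n$. Consider the substitutions
$$
x\mapsto\phi(x)=\frac{\alpha x}{1+\beta x},\qquad \alpha\in1+\eta\,\mathbb C[[\eta]],\quad\beta\in\eta\,\mathbb C[[\eta]].
$$
They are rational changes at both ends. They transform $(A,D)$ into the system
$$
\hat A=(1+\beta x)^{n-1}A(\phi),\qquad
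\hat D=(1+\beta x)^nD(\phi)-\hat A\Big((1+\beta x)\frac{\varepsilon\alpha}\alpha-x\,\varepsilon\beta\Big).
$$
By Lemma 3.1, this system again has the normal form $X$ at both ends.

Modulo higher weights, the choice $\alpha=1+c\eta^k$, $\beta=0$ adds $-nc\,\eta^{k+1}(x^n-x^{-n})$ to $D$. The choice $\alpha=1$, $\beta=c\eta^k$ adds $nc\,\eta^kx$. So we can remove the leading term of $D-D^*$ whenever its weight is congruent to $0$ or $-1$. By Proposition 5.1 this is the case at every step.

In the limit we obtain $\phi$ with $\hat D=\hat D^*$, and hence with $\hat A=-\hat A^*$. The coefficients of $\phi$ lie in the ring generated by $1/2n$ and the coefficients of (2.4). It remains to show that $\phi$ is the identity.

Reduce modulo a large prime $\ell$, and write $\nabla^\ell-\nabla=\vartheta\varepsilon$ for the system (2.4). We use Hochschild's formula, by which $(f\nabla)^\ell-f^\ell\nabla^\ell$ is a multiple of $\nabla$. It shows that a change of coordinates multiplies $\vartheta$ by a unit. So $\vartheta\ne0$, by (5.4). For the symmetric system $(\hat A,\hat D)$, the corresponding function is odd under $x\mapsto1/x$ and vanishes at $x=\pm1$. Hence $\vartheta$ vanishes on the two curves $x=\phi(\pm1)$.

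These curves are transversal to $\nabla$, and $\nabla\vartheta=\vartheta\,\varepsilon a$. So the order of vanishing is divisible by $\ell$.

Put $z=w-F$. The derivation $z\nabla$ preserves polynomials in $x^{\pm1}$ and $z$. Applying Hochschild's formula for it to $x$ and to $z$, we see that $\Pi=z^{\ell+1}w\vartheta$ is such a polynomial. For large $\ell$ the first few coefficients of $H$ are integral, so $\vartheta=O(\eta^3)$. Thus $\Pi$ has degree less than $\ell$ in $w$.

Each series $\phi(\pm1)$ is a root of $\Pi$ of multiplicity at least $\ell$. Being a power series in $1/w$, it is separable over the field of rational functions of $w$. So the $\ell$-th power of its minimal polynomial divides $\Pi$, and this polynomial cannot involve $w$.

Hence $\phi(\pm1)=\pm1$ modulo all large primes, and so in characteristic zero. This gives $\alpha=1$ and $\beta=0$. ∎

## 6. Darboux centers

We now assume case (a) of Theorem 4.4, and write $r=r_1=2n-m$. By Lemma 3.2, $r\equiv r_0$ is prime to $n$. So $m\ne n$, and $n\ge3$ is odd. Let $j\equiv-r$, $\ 1\le j<n$.

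**Theorem 6.1.** *In case (a) we have $m>n$. After adding a constant to $w$ and $F$, the equation has the form (2.1) with $G=-R$. Moreover, there is a polynomial $V(x,w)$, monic of some degree $d$ in $w$ and Laurent of degree $n$ in $x$, such that*
$$
\Omega=\frac{s^rw^{d-2}}{V}\big((w-F)\,dw+w\,dG\big),\qquad s^n=w, \tag{6.1}
$$
*is closed. For large $s$ the zeros of $V$ are $x\sim\zeta s^{\pm1}$, $\ \zeta^n=1$.*

PROOF. Put $b=t^{-r}X^+(h)/\varepsilon h\in nc_r^++\mathcal R_1$. The field $t^rb\,\varepsilon$ commutes with $\nabla$. At each end
$$
\frac{dh}{X^\pm(h)}=\frac{dg}{X^\pm(g)}-dL_j .
$$
Since $X^+=CX^-$, the series $b$ is rational.

By Lemma 2.2 and iteration, there are $B,E\in\mathcal M_0$ with $B=Db$ at $x=1$ and
$$
B\,\delta D+(E-\delta B)D=A(\varepsilon+r/n)B-B\,\varepsilon A .
$$
Then $f=b-B/D$ satisfies $\delta f+a(\varepsilon+r/n)f-f\varepsilon a=-E/D$. Lemma 3.3 gives $f=E=0$. So $V_1=t^rB$ has degree at most $n$ in $x$ and solves
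$$
D\,\delta V_1-V_1\,\delta D+A\,\varepsilon V_1-V_1\,\varepsilon A=0. \tag{6.2}
$$
This means that $(D\,d\eta/\eta-A\,dx/x)/V_1$ is closed.

As $B\equiv nc_r^+D_0$ modulo positive weights, Hensel's lemma shows that $V_1$ has $2n$ simple zeros $x\sim\zeta t^{\mp1}$. The residues of $A\,dx/(xV_1)$ at the zeros $x\sim\zeta/t$ are asymptotically proportional to $\zeta^j$. Since $n\ge3$, their ratios are not all rational.

We show that $V_1$ is a polynomial up to a factor depending only on $\eta$. Regard (6.2) as an equation for a Laurent polynomial of degree at most $n$. It expresses the $\varepsilon$-derivatives of the coefficients linearly through the coefficients, subject to linear constraints over $\mathbb C(\eta)$. Differentiating the constraints until they stabilize, we get an equivalent linear system of some order $k$ over $\mathbb C(\eta)$. In a Picard–Vessiot extension of $\mathbb C((t))$ its solutions form a complex vector space of dimension $k$.

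Suppose that $k>1$. For any solution $V_2$, (6.2) gives
$$
A(V_1\varepsilon V_2-V_2\varepsilon V_1)=-D(V_1\delta V_2-V_2\delta V_1).
$$
The polynomial $D$ is irreducible over $\mathbb C(\eta)$ and does not divide $A$. So $V_3=(V_1\varepsilon V_2-V_2\varepsilon V_1)/D$ has degree at most $n$. It is again a solution, since it corresponds to the bracket of two symmetries.

Take an eigenvector of the map $V_2\mapsto V_3$ modulo $V_1$, so that $V_3=\lambda V_2+\mu V_1$. Then $I=V_2/V_1$ satisfies
$$
\delta I=-(\lambda I+\mu)A/V_1 .
$$
If $\lambda\ne0$, all residues of $\lambda A\,dx/(xV_1)$ are integers. If $\lambda=0$ and $\mu\neq0$, the form $A\,dx/(xV_1)$ has no residues. If $\lambda=\mu=0$, then $I$ is constant. All three are impossible, so $k=1$.

Thus $w^2V_1=f(w)V(x,w)$, where $f'/f$ is rational and $V$ is a polynomial with no factor depending only on $w$. Since $B$ is constant at $\eta=0$, we may take $V$ monic in $w$.

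The residue of $f'/f$ at infinity is not an integer, so $f'/f$ has a finite pole $w_0$. By (6.2),
$$
\frac{f'}f\,(\delta Q+F\delta R-w\,\delta R)\,V
$$
is a polynomial. Hence $\delta Q+F\delta R=w_0\,\delta R$. In particular $R\ne0$, so $m>n$. Also, the pole $w_0$ is unique and simple, so $f$ is a constant times a power of $w-w_0$. Subtracting $w_0$ from $w$ and $F$, we get (2.1). The exponent in (6.1) follows from $V_1\sim\mathrm{const}\cdot t^r$. ∎

Now $j=n-r$ is the degree of $G$.

**Theorem 6.2.** *If $n\ge5$, then in case (a) the equation is reversible or, after a shift of $\theta$, has the form (1.2).*

PROOF. *Step 1. The polar curve.* The curve $V(x,s^n)=0$ is reduced and has no components $x=\mathrm{const}$ or $s=\mathrm{const}$. Its branches are solutions, and $\Omega$ has a nonzero constant residue on each component. The rotation $s\mapsto\zeta s$ multiplies $\Omega$ by $\zeta^r$, so the rotations act freely on the components.

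Choose one component in each orbit, and let $\mathcal C$ be their union. It has degree $2$ over the $s$-line. Over the $x$-line it has $d$ branches $s=\sigma_k(x)$, with residues $a_k$. One branch has a simple pole at $x=\infty$, one has a simple pole at $x=0$, and there are no other poles.

Put $w_k=\sigma_k^n$. Expanding (6.1) in partial fractions for fixed $x$, we get
$$
\frac{w^{d-1}(w-F)}V=1+\sum_{k=1}^d\frac{a_k\sigma_k^j}{w-w_k}. \tag{6.3}
$$
Letting $w\to\infty$ and, when $d\geq2$, putting $w=0$, we obtain
$$
F=\sum_k(\sigma_k^n-a_k\sigma_k^j),\qquad \sum_ka_k\sigma_k^{-r}=1\quad(d\ge2). \tag{6.4}
$$

*Step 2. We have $d\le2$.* Suppose that $d\ge3$. Regard $x^{n-1}\delta G$ as a binary form of degree $2n-2$, and let $\nu(c)$ be its order of vanishing at $c\in\mathbb P^1$.

Call a branch *regular* at $c$ if $w_k(c)$ is finite and different from $0$ and $F(c)$. By (2.1) such a branch is holomorphic at $c$, and its differential vanishes to order $\nu(c)$. So it contributes $\nu(c)$ to the ramification of the normalization of $\mathcal C$ over $s\ne0,\infty$. Let $\mathcal N$ be the total of this ramification. The discriminant in $x$ of the equation of $\mathcal C$ has degree at most $2d$ in $s$, so $\mathcal N\le2d$.

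A branch can vanish at $c$ only if $F(c)=0$, since otherwise $w=0$ is the only solution through $(c,0)$. So only one branch is not regular at $c=0$ or $c=\infty$. If $c$ is finite and nonzero and $F(c)\ne0$, at most two branches are not regular, because the right side of (6.3) has only simple poles.

Call $c$ *special* if at least three branches vanish there. At such a point (2.1) shows that $z_k=w_k-F$ has order exactly $\nu(c)+1$ for each vanishing branch. For two of them,
$$
\frac{(z_1-z_2)'}{z_1-z_2}=\frac{FG'}{z_1z_2}.
$$
The left side has order at least $-1$, so $F$ has order at least $\nu(c)+1$. The same is then true of each vanishing $w_k$.

The product $\sigma_1\cdots\sigma_d$ is a rational function of $x$ with two simple poles, so it has two zeros. If its order at the special point $c$ is $e(c)$, we obtain $\nu(c)\le ne(c)/3-1$. Moreover,
$$
\mathcal N\ge(d-2)\Big(2n-2-\sum_{c\ \mathrm{special}}\nu(c)\Big).
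$$

If some special point has $e(c)=2$, the last factor is at least $4n/3-1$, hence at least $6$. In this case the discriminant vanishes at $s=0$, so $6(d-2)\le2d-1$. Otherwise the factor is at least $4n/3$, hence at least $7$, so $7(d-2)\le2d$. Both inequalities fail for $d\ge3$.

*Step 3. The cases $d=1,2$.* The function $G$ is determined up to a constant by $F$ and the solution $w_1$.

If $d=1$, then $F$ and $G$ are polynomials in $\sigma_1$, a Laurent polynomial with simple poles at $0$ and $\infty$. They are invariant under a map $x\mapsto c/x$, so the equation is reversible.

If $d=2$, then (6.4) and Proposition 2.1 show that $F$ and $G$ are given by (2.2). Put $u_k=1/\sigma_k$, so that $a_1u_1^r+a_2u_2^r=1$.

Assume that $\mathcal C$ is reducible. Then $u_1$ and $u_2$ are functions of $x$ of degree one, with the same pole and different zeros. So $u_2=\alpha u_1+\beta$ with $\alpha\beta\ne0$, which forces $r=1$. Scaling $x$ so that the pole is at $1$, we get $\sigma_1=-a_1(x-1)$ and $\sigma_2=-a_2(x^{-1}-1)$.

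Assume that $\mathcal C$ is irreducible. Then $a_1=a_2$, and $\mathcal C$ covers a Fermat curve of degree $r$. Since $u_1$ has degree $2$ on $\mathcal C$, we have $r\le2$. If $r=1$, then $\sigma_1+\sigma_2$ is proportional to $W=\sigma_1\sigma_2$. So $F$ and $G$ are polynomials in $W$, and the equation is reversible.

If $r=2$, scale $s$ so that $u_1^2+u_2^2=-1$. The function $u_1+u_2$ has degree one in $x$ and takes the values $\pm i$ at $0$ and $\infty$. After scaling $x$ and possibly changing the sign of $s$, it equals $\tan(\theta/2)$. Then $\sigma_1\sigma_2=1+\cos\theta$ and $\sigma_1+\sigma_2=\sin\theta$.

We have obtained the complex forms of (1.2), in a variable $x/x_1$. Return to the original real equation. Its polynomial $R$ is real by uniqueness. The ratio of the second coefficient of $R$ to the extreme one is $bx_1$ at $\infty$ and $b/x_1$ at $0$, with $b$ real and nonzero. Hence $|x_1|=1$. After a shift of $\theta$, reality of $R$ gives the constants as in (1.2). ∎

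PROOF OF THEOREM 1.2. Combine Theorems 4.4, 5.2, 6.1 and 6.2. ∎

PROOF OF THEOREM 1.1. Composition equations have a center, and so do the equations (1.2), by Proposition 2.1. Conversely, by Theorem 1.2 it is enough to show that the equation is primitive or satisfies the Composition condition.

If $\gcd(m,n)=1$, take $r_0=2n-m$. All smaller elements of $\Gamma$ are multiples of $n$, so $r_0$ is not a sum of two of them.

Let $n$ be a power of a prime $k$. If $\Gamma$ has elements not divisible by $k$, the least of them serves as $r_0$. Otherwise $P$ and $Q$ are series in $P^{k/n}$ at infinity. By Lüroth's theorem, $\mathbb C(P,Q)=\mathbb C(W)$, and $W$ has local degree at least $k$ at $\infty$.

The set $\{0,\infty\}$ of poles of $P$ is a union of fibers of $W$. If it consists of two fibers, we may take $W=x^e$ with $e\ge k$, contrary to the assumption on the period. So we may take $W$ to be a Laurent polynomial, and then $P$ and $Q$ are polynomials in $W$. This $W$ is unique up to an affine change, so it can be chosen real. This is the Composition condition. ∎

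PROOF OF COROLLARY 1.3. (i) Pass to the least common period. If the degrees become $n=m=1$, the third center condition $\int_0^{2\pi}Pq\,d\theta=0$ makes $Q$ proportional to $P$. Otherwise the preceding argument and Theorem 1.2 apply, and alternative (ii) is excluded since $m\le n$.

(ii) The inequality says that $\gamma_{n-1}\ne0$. All elements of $\Gamma$ are at least $n$, so we may take $r_0=n+1$. ∎

**Remark.** For odd $n\ge5$, the equations (1.2) do not satisfy the Composition condition, except when $r=1$ and $\kappa$ is real. Indeed, their degrees are coprime, so composition would mean reversibility. The two top harmonics of $G$ force the reflection to be $\theta\mapsto-\theta$, and $G$ is even only in the case named.
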